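\documentclass{elsarticle}
\usepackage[width=430pt,height=650pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}{Example}

\newcommand{\At}{\mathcal{Z}}
\newcommand{\bigO}[1]{\mathcal{O}(#1)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}

\title{An elementary proof of the relation between weights and frequencies in context-free structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a strongly connected, non-rational context-free specification, give a weight to each type of atom, and draw a structure of size $n$ with probability proportional to its weight. The expected number of atoms $\At_i$ is then $\mu_i n+\bigO{1}$, where $-\mu_i$ is a logarithmic derivative of the radius of convergence. Denise, Ponty and Termier use this theorem of Drmota to tune their random generators. Its known proofs rest on singularity analysis, carried out uniformly in a complex parameter.

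We give a short proof in real variables. We compare the probability of a vector of rule counts with that of its translate by a fixed vector $v$. Using both $v$ and $-v$ bounds the variance, and the same identity then locates the mean within $\bigO{1}$. No asymptotic equivalent of any coefficient is needed, not even Stirling's formula. Periodic specifications and $\varepsilon$-productions require no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

A convenient way to bias the random generation of combinatorial structures is to attach weights to their atoms. To use it, one must know which frequencies a given choice of weights produces. For context-free classes, Denise, Ponty and Termier~\cite[Theorem~3]{DPT10}, following~\cite{DRT00}, answer with the formula
\begin{equation}\label{eq:main}
 f_\pi(\At_i,C,n)=-\frac{1}{\rho(\one)}\,\frac{\partial\rho}{\partial u_i}(\one)\cdot n+\bigO{1}.
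\end{equation}
The left-hand side is the expected number of atoms $\At_i$ in a structure of size $n$, and $\rho(\uu)$ is the radius of convergence of the weighted generating function in which $u_i$ marks $\At_i$. We are concerned here with the proof of this theorem, error term included.

The result is taken in~\cite{DPT10} from Drmota~\cite{Drmota97}, and belongs to the theory that he, Lalley~\cite{Lalley93} and Woods~\cite{Woods97} developed; see also~\cite{Drmota09,FS09}. The usual proof eliminates unknowns until one equation is left, and applies the Weierstrass preparation theorem to obtain a square-root expansion. It then controls the rest of the circle of convergence, continues the solution beyond it, and applies a transfer theorem uniformly for complex $\uu$. Periodic systems call for further work~\cite{BD15}. A different route to multivariate estimates combines Lagrange inversion with local limit theorems~\cite{BR99}. Both routes obtain a mean by first estimating coefficients precisely.

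Our approach skips that estimate. We work with the \emph{profile} $N$ of a structure, which records how often each rule is used. The law of $N$ is, up to normalization, a polynomial times a quotient of factorials. Hence, for a fixed translation $v$, the ratio $\PP(N+v)/\PP(N)$ is within a factor $1+\bigO{1/n}$ of $e^{-\ell_v}$, where $\ell_v$ is an explicit function of $N/n$. Since probabilities sum to one, both $e^{\ell_v}$ and $e^{-\ell_v}$ have mean $1+\bigO{1/n}$. This forces $\ell_v$ and $\ell_v^2$ to have mean $\bigO{1/n}$, and~\eqref{eq:main} follows from Taylor's formula. Apart from calculus and linear algebra, the only result we quote is the Perron--Frobenius theorem.

Several ingredients are known, and are proved here only for completeness. The facts on the critical point are standard~\cite{BBY10}, and the normalization of the weights is that of Boltzmann samplers~\cite{DFLS04}. Concentration of the profile is a case of the large deviation theory of multitype trees; see~\cite{DMS05} for trees sized by their number of nodes. The number of trees with a given profile is a form of Good's inversion formula~\cite{Good60,CL16}, and our derivation follows the cycle cancellation arguments of~\cite{Zeilberger85,Gessel87,GK97}. Comparing a discrete law with its translates is the starting point of the Stein--Chen method~\cite{Chen75}, and Gaussian limits for Poisson vectors under linear constraints go back to Haberman~\cite{Haberman74}. Profiles of a related kind were recently used for sampling by Bodini and Durand~\cite{BD26}, who rely on the Drmota--Lalley--Woods theorem for their estimates. What we have not found in earlier work is the derivation of~\eqref{eq:main} from two opposite translations.

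Section~\ref{sec:spec} fixes the notation. In Section~\ref{sec:cf} we state and prove the theorem. Section~\ref{sec:rat}, which is independent of it, adds a short proof of the companion formula for rational languages.

\section{Combinatorial specifications and weighted distributions}
\label{sec:spec}

A \emph{context-free specification} $\Psi$ for classes $C_1,\dots,C_m$ is a finite set of rules $R=R_1\cup\dots\cup R_m$. A rule $r\in R_j$ has \emph{type} $j(r)=j$. It rewrites $C_j$ as an ordered, possibly empty, product containing $a_{ri}$ atoms $\At_i$ and $d_{rk}$ factors $C_k$. Its size is $\sigma_r=\sum_i a_{ri}$. The structures of $C_j$ are the finite derivation trees whose root has type $j$: each node carries a rule, and has one child for each class factor of that rule. As usual, every class is assumed to be non-empty and to have finitely many structures of each size.

A structure $s$ has $|s|_{\At_i}$ atoms $\At_i$ and size $|s|=\sum_i|s|_{\At_i}$. Given weights $\pi_i>0$, equal to $1$ for undistinguished atoms, its weight is $\pi(s)=\prod_i\pi_i^{|s|_{\At_i}}$. A size $n$ is \emph{admissible} for a class $C$ if $C$ has a structure of that size. We then draw such a structure with probability proportional to its weight, write $\PP_n$ and $\EE_n$ for probability and expectation, and set $f_\pi(\At_i,C,n)=\EE_n|s|_{\At_i}$. All limits in $n$ are taken along admissible sizes, and implied constants do not depend on $n$.

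We use multi-index notation for monomials. The series $S_j(t,\uu)=\sum_{s\in C_j}\pi(s)t^{|s|}\prod_iu_i^{|s|_{\At_i}}$ satisfy $S=\Phi(t,\uu,S)$, where
\[
 \Phi_j(t,\uu,y)=\sum_{r\in R_j}\pi^{a_r}\,t^{\sigma_r}\uu^{a_r}y^{d_r}.
\]
We call $\Psi$ \emph{strongly connected} if the graph with an arc $j\to k$ whenever $C_k$ occurs in a rule of $R_j$ is strongly connected. We call it \emph{nonlinear} if some rule has at least two class factors.

The \emph{profile} $N(s)\in\mathbb{N}^R$ lists the number of nodes of $s$ that carry each rule. Thus $|s|=\sigma\cdot N(s)$ and $|s|_{\At_i}=\sum_ra_{ri}N_r(s)$. We also have
\begin{equation}\label{eq:nodes}
 |N(s)|=\bigO{|s|+1}.
\end{equation}
Indeed, assign to each node the set of atoms in its subtree. The non-empty sets are nested or disjoint, so there are at most $2|s|$ of them. Nodes sharing such a set lie on one path and have distinct types, since otherwise pumping would give infinitely many structures of the same size. The remaining nodes form $\bigO{|s|+1}$ subtrees of size $0$, taken from a finite list.

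Finally, we recall the Perron--Frobenius theorem. The spectral radius of an irreducible non-negative matrix is a simple eigenvalue with a positive left eigenvector, and every proper principal submatrix has a smaller spectral radius.

\section{Frequencies as functions of the weights}

\subsection{The non-rational context-free case}
\label{sec:cf}

\begin{Theorem}[Drmota~\cite{Drmota97}; {\cite[Theorem~3]{DPT10}}]\label{th:main}
Let $\Psi$ be strongly connected and nonlinear.
\begin{enumerate}
\item For positive $\uu$, the series $S_j(\cdot,\uu)$ share a radius of convergence $\rho(\uu)\in(0,\infty)$, at which they converge. It is the smallest $t>0$ for which $y=S(t,\uu)$ solves
\begin{equation}\label{eq:system}
 y=\Phi(t,\uu,y),\qquad \det\bigl(\Id-\partial_y\Phi(t,\uu,y)\bigr)=0 .
\end{equation}
\item The partial derivatives of $\rho$ exist, and~\eqref{eq:main} holds for every class $C$ of $\Psi$ and every atom $\At_i$.
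\end{enumerate}
\end{Theorem}

\begin{Remark}
This contains the statement of~\cite{DPT10}. The non-rationality assumed there implies nonlinearity, because the derivations of a linear specification are the paths of a finite automaton. The two other assumptions made there, simple type and absence of $\varepsilon$-productions, will not be used. As in~\cite{DPT10}, System~\eqref{eq:system} bears on the values of the generating functions. This matters, since with $y$ a free unknown it may have positive solutions with a smaller $t$~\cite{BBY10}.
\end{Remark}

We number the classes so that $C=C_1$. Since $\uu$ can be absorbed into the weights, we take $\uu=\one$ and omit it, except when differentiating $\rho$. Let $c_n=[t^n]S_1(t)$ and $A(t)=\partial_y\Phi(t,S(t))$. The first three steps below are preparatory, and the fourth is the heart of the proof.

\subsubsection{The critical point}

\begin{Proposition}\label{prop:radius}
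The series $S_j$ share a radius of convergence $\rho\in(0,\infty)$, and the values $\tau_j=S_j(\rho)$ are finite. Moreover $c_n\rho^n=e^{o(n)}$, and $A(t)$ has spectral radius less than $1$ for $0<t<\rho$.
\end{Proposition}

\begin{proof}
A structure is determined by the list of its rules in prefix order, so the radii are positive by~\eqref{eq:nodes}. By strong connectivity, for all $j,k$ there is a partial derivation tree of type $j$ whose only unexpanded factor is $C_k$. Thus $S_j(t)$ is at least a positive monomial in $t$ times $S_k(t)$, and all the series converge for the same $t>0$.

By nonlinearity, there is also a partial derivation tree of type $1$ with exactly two unexpanded factors, both equal to $C_1$. In particular $C_1$ is infinite. If this tree has weight $\gamma$ and size $b$, then
\[
 S_1(t)\ge\gamma t^bS_1(t)^2\qquad\text{and}\qquad c_{n+l+b}\ge\gamma\,c_nc_l .
\]
The first inequality gives $S_1(t)\le1/(\gamma t^b)$ on $(0,\rho)$. As $S_1$ is not constant, $\rho$ and $S_1(\rho)$ are finite. For the second we use Fekete's argument. Fix an admissible $l\ge1$, and iterate the inequality from the least admissible size in each residue class modulo $l+b$. This gives $\liminf c_n^{1/n}\ge(\gamma c_l)^{1/(l+b)}$. The right-hand side has upper limit $1/\rho$ as $l\to\infty$, so $c_n^{1/n}\to1/\rho$.

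For $0<t<\rho$ we have $S'=\partial_t\Phi+AS'$. Multiply by a positive left eigenvector $w$ of $A(t)$ for its spectral radius $\lambda$. We get $(1-\lambda)\,w\cdot S'=w\cdot\partial_t\Phi>0$, whence $\lambda<1$.
\end{proof}

Now set
\[
 p_r=\frac{\pi^{a_r}\rho^{\sigma_r}\tau^{d_r}}{\tau_{j(r)}},\qquad
 M_{jk}=\sum_{r\in R_j}p_rd_{rk}=\frac{A_{jk}(\rho)\,\tau_k}{\tau_j}.
\]
The $p_r$ are positive and sum to $1$ over each $R_j$. Along a derivation tree the factors $\tau_k$ cancel, except at the root, so that
\begin{equation}\label{eq:boltzmann}
 p^{N(s)}=\pi(s)\rho^{|s|}/\tau_1\qquad(s\in C_1).
\end{equation}
The matrix $M$ is irreducible and similar to $A(\rho)$. By continuity, its spectral radius is at most $1$.

\begin{Proposition}\label{prop:moment}
The spectral radius of $M$ is $1$. Let $\nu=\nu M$ be its positive left eigenvector, scaled so that the vector $x^*_r=\nu_{j(r)}p_r$ satisfies $\sigma\cdot x^*=1$. If $g\in\RR^R$ and $g\cdot x^*<0$, then
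\begin{equation}\label{eq:moment}
 \sum_{s\in C_1}\pi(s)\rho^{|s|}e^{\theta\,g\cdot N(s)}<\infty\qquad\text{for all small }\theta>0 .
\end{equation}
\end{Proposition}

\begin{proof}
For any $g\in\RR^R$, put $\bar g_j=\sum_{r\in R_j}p_rg_r$. We claim that~\eqref{eq:moment} holds as soon as some $\eta\in\RR^m$ satisfies $(\Id-M)\eta>\bar g$ in every coordinate. Let $H_j(y)=\sum_{r\in R_j}p_re^{\theta g_r}y^{d_r}$. At the point $y_j=e^{\theta\eta_j}$ we have, for small $\theta>0$,
\[
 H_j(y)/y_j=1+\theta\bigl(\bar g-(\Id-M)\eta\bigr)_j+\bigO{\theta^2}\le1 .
\]
By induction on the height, the sum of $p^{N(s)}e^{\theta g\cdot N(s)}$ over the structures of $C_j$ of bounded height is at most $y_j$. With~\eqref{eq:boltzmann}, this proves the claim.

If the spectral radius were less than $1$, then $\Id-M$ would be onto. The claim with $g=\sigma$ would give $S_1(\rho e^\theta)<\infty$, which is absurd. So the spectral radius is $1$, and the range of $\Id-M$ is $\nu^\perp$. If $\nu\cdot\bar g=g\cdot x^*<0$, this range contains $\bar g+\epsilon\one$ for some $\epsilon>0$, and the claim applies.
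\end{proof}

Propositions~\ref{prop:radius} and~\ref{prop:moment} prove the first part of Theorem~\ref{th:main}.

\subsubsection{The limit frequencies}

\begin{Proposition}\label{prop:lln}
For every $\delta>0$, the probability $\PP_n(|N/n-x^*|>\delta)$ is exponentially small in $n$. Moreover,
\[
 -\frac1{\rho(\one)}\frac{\partial\rho}{\partial u_i}(\one)=\mu_i,\qquad\text{where }\mu_i=\sum_ra_{ri}x^*_r .
\]
\end{Proposition}

\begin{proof}
For any $g\in\RR^R$ and $\epsilon>0$, Proposition~\ref{prop:moment} applies to $g-(g\cdot x^*+\epsilon)\sigma$. Hence, for all small $\theta>0$,
\begin{equation}\label{eq:tilt}
 \sum_nc_n\rho^n\,\EE_n\exp\bigl(\theta\,g\cdot(N-nx^*)-\theta\epsilon n\bigr)<\infty .
\end{equation}
Since $c_n\rho^n=e^{o(n)}$, Markov's inequality gives $\PP_n\bigl(g\cdot(N-nx^*)>2\epsilon n\bigr)\le e^{-\theta\epsilon n+o(n)}$. Taking for $g$ the coordinate vectors and their opposites proves the first assertion. In particular $\EE_n|s|_{\At_i}=\mu_in+o(n)$.

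Let $\rho_\theta$ be the radius of convergence when $u_i=e^\theta$ and the other variables equal $1$. It is the radius of the series with coefficients $c_n\EE_ne^{\theta|s|_{\At_i}}$. For small $|\theta|$ we have
\[
 \rho\,e^{-\mu_i\theta-\epsilon|\theta|}\le\rho_\theta\le\rho\,e^{-\mu_i\theta}.
\]
The lower bound is~\eqref{eq:tilt} with $g_r=\pm a_{ri}$, and the upper bound is Jensen's inequality. As $\epsilon$ is arbitrary, $\log\rho_\theta$ has derivative $-\mu_i$ at $0$.
\end{proof}

\subsubsection{Counting structures by profile}

For $x\in\RR^R$, define
\[
 x_{[j]}=\sum_{r\in R_j}x_r,\qquad K_{jk}(x)=\sum_{r\in R_j}x_rd_{rk},\qquad
 L(x)=\operatorname{diag}(x_{[j]})-K(x).
\]
Let $Bx\in\RR^m$ be the vector of column sums of $L(x)$. Every node but the root is a child, so the profile of a structure of $C_1$ satisfies $BN=e_1=(1,0,\dots,0)$.

Let $h(x)$ be the determinant of $L(x)$ with its first row and column removed ($h=1$ if $m=1$). It is a homogeneous polynomial. Since $L(x^*)=\operatorname{diag}(\nu)(\Id-M)$, we have $Bx^*=0$, and $h(x^*)>0$ by the Perron--Frobenius theorem.

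\begin{Proposition}\label{prop:count}
If $N$ has positive integer entries and $BN=e_1$, then the number of structures of $C_1$ with profile $N$ is
\[
 h(N)\,\frac{\prod_j(N_{[j]}-1)!}{\prod_rN_r!}.
\]
\end{Proposition}

\begin{proof}
Take $N_r$ labelled nodes for each rule $r$, and let each of them own $d_{rk}$ distinguishable \emph{slots} of type $k$. Add one slot of type $1$, without owner, for the root. There are then $N_{[k]}$ nodes and $N_{[k]}$ slots of type $k$. Choose uniformly one of the $\prod_kN_{[k]}!$ type-preserving bijections from nodes to slots, and call the owner of a node's slot its parent. The result is a derivation tree exactly when the parent map has no cycle, and each tree arises $\prod_rN_r!$ times. It remains to show that there is no cycle with probability $h(N)/\prod_kN_{[k]}$.

By inclusion--exclusion, this probability is the expectation of $\sum_U(-1)^{\operatorname{cyc}(U)}$. Here $U$ runs over the sets of nodes permuted by the parent map, and $\operatorname{cyc}$ counts cycles. Suppose that a given set $U$ contains two nodes of the same type. Exchanging their slots composes the permutation of $U$ with a transposition, and so reverses the sign. Such sets therefore contribute $0$.

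Each remaining term is specified by a set $J$ of types, a permutation $\varphi$ of $J$ and, for each $k\in J$, a slot of type $k$ whose owner has type $\varphi(k)$. The owners form $U$. The term is present when each node of $U$ receives the chosen slot of its own type, which has probability $\prod_{k\in J}1/N_{[k]}$. The expectation is thus
\[
 \sum_{J,\varphi}(-1)^{\operatorname{cyc}(\varphi)}\prod_{k\in J}\frac{K_{\varphi(k)k}(N)}{N_{[k]}}
 =\det\Bigl(\Id-K(N)\operatorname{diag}(N_{[k]})^{-1}\Bigr)=\frac{\det L(N)}{\prod_kN_{[k]}} .
\]
Adding the other rows of $L(N)$ to the first turns that row into $e_1$, so $\det L(N)=h(N)$.
\end{proof}

\subsubsection{Translating the profile}

By Proposition~\ref{prop:lln}, the second part of Theorem~\ref{th:main} follows from the next statement.

\begin{Proposition}\label{prop:mean}
We have $\EE_nN=nx^*+\bigO{1}$.
\end{Proposition}

\begin{proof}
The space $V=\{v\in\RR^R: Bv=0,\ \sigma\cdot v=0\}$ is defined by integer equations, so it has a (possibly empty) basis $\mathcal{V}$ of integer vectors. For $v\in V$ and positive $x$, put
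\[
 \ell_v(x)=\sum_rv_r\log\frac{x_r}{p_r\,x_{[j(r)]}} .
\]
This is linear in $v$, and it vanishes at $x=x^*$.

\medskip\noindent\textbf{Local coordinates.}
The map $F(x)=\bigl(Bx,\ \sigma\cdot x,\ (\ell_v(x))_{v\in\mathcal{V}}\bigr)$ has an injective differential at $x^*$. Indeed, a vector $\xi$ of its kernel lies in $V$, and is annihilated by the differential of $\ell_v$ for every $v\in V$. Taking $v=\xi$ gives
\[
 0=\sum_r\frac{\xi_r^2}{x^*_r}-\sum_j\frac{\xi_{[j]}^2}{\nu_j}
  =\sum_r\frac{(\xi_r-p_r\xi_{[j(r)]})^2}{x^*_r}.
\]
So $\xi_r=p_r\xi_{[j(r)]}$, and $B\xi=0$ says that the row vector $(\xi_{[j]})$ is fixed by $M$. Hence $\xi$ is a multiple of $x^*$, and $\sigma\cdot\xi=0$ forces $\xi=0$.

Let $D$ be a left inverse of this differential, and write $z=F(x)-F(x^*)$. Taylor's formula gives $x-x^*=Dz+\bigO{|x-x^*|^2}$. Near $x^*$ it follows that $|x-x^*|=\bigO{|z|}$, and therefore
\begin{equation}\label{eq:taylor}
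 x-x^*=Dz+\bigO{|z|^2}.
\end{equation}
Fix $\delta>0$ such that, on the ball $|x-x^*|\le2\delta$, this estimate holds and $h(x)$ and all the $x_r$ are positive.

\medskip\noindent\textbf{The translation identity.}
Let $\Omega_n$ be the set of integer vectors with $BN=e_1$ and $\sigma\cdot N=n$, and let $G_n=\{N\in\Omega_n:|N/n-x^*|\le\delta\}$. By~\eqref{eq:boltzmann} and Proposition~\ref{prop:count}, on the positive vectors of $\Omega_n$ the probability $\PP_n(N)$ is proportional to
\[
 h(N)\prod_j(N_{[j]}-1)!\,\prod_r\frac{p_r^{N_r}}{N_r!}.
\]
Fix $v$ with $v\in\mathcal{V}$ or $-v\in\mathcal{V}$, so that $\Omega_n+v=\Omega_n$. For a fixed integer $q$ we have $(k+q)!/k!=k^q(1+\bigO{1/k})$. By homogeneity, $h(N+v)/h(N)=1+\bigO{1/n}$ on $G_n$. Hence, uniformly for $N\in G_n$,
\begin{equation}\label{eq:shift}
 \PP_n(N+v)=\PP_n(N)\,e^{-\ell_v(N/n)}\bigl(1+\bigO{1/n}\bigr).
\end{equation}
For large $n$, both $G_n$ and $G_n+v$ contain all the $N\in\Omega_n$ with $|N/n-x^*|\le\delta/2$. By Proposition~\ref{prop:lln}, both have probability $1-\bigO{1/n}$. Write $\EE'X=\EE_n[X;\,N\in G_n]$ and $\ell_v=\ell_v(N/n)$. Summing~\eqref{eq:shift} over $G_n$, for $v$ and for $-v$, gives
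\begin{equation}\label{eq:two}
 \EE'\bigl[e^{-\ell_v}-1\bigr]=\bigO{1/n},\qquad \EE'\bigl[e^{\ell_v}-1\bigr]=\bigO{1/n}.
\end{equation}

\medskip\noindent\textbf{Variance and mean.}
Add the two relations~\eqref{eq:two} and use $e^\ell+e^{-\ell}-2\ge\ell^2$. This gives $\EE'\ell_v^2=\bigO{1/n}$. As $\ell_v$ is uniformly bounded on $G_n$, we have $e^{\ell_v}-1=\ell_v+\bigO{\ell_v^2}$ there, and the second relation gives $\EE'\ell_v=\bigO{1/n}$.

At $x=N/n$ we have $z=\bigl(e_1/n,\ 0,\ (\ell_v)_{v\in\mathcal{V}}\bigr)$. So $\EE'z$ and $\EE'|z|^2$ are both $\bigO{1/n}$, and~\eqref{eq:taylor} yields $\EE'[N/n-x^*]=\bigO{1/n}$. Finally, $N/n$ is bounded by~\eqref{eq:nodes}, so the complement of $G_n$ contributes $\bigO{1/n}$ as well.
\end{proof}

This completes the proof of Theorem~\ref{th:main}. Periodicity played no role because translations by vectors of $\mathcal{V}$ preserve the size.

\begin{Example}[Motzkin words]
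Consider $S\to aSbS\mid cS\mid\varepsilon$, with weight $\pi$ on $c$. Here $\rho=1/(\pi+2)$, $\tau=\pi+2$ and $p=x^*=(1,\pi,1)/(\pi+2)$. The space $V$ is spanned by $v=(1,-2,1)$, which trades two letters $c$ for a pair $a,b$. Relation~\eqref{eq:shift} comes from
\[
 \frac{\PP_n(N+v)}{\PP_n(N)}=\frac{N_2(N_2-1)}{\pi^2(N_1+1)(N_3+1)} .
\]
By~\eqref{eq:two}, the quantity $N_2^2/(\pi^2N_1N_3)$ and its inverse both have mean $1+\bigO{1/n}$ on $G_n$. The conclusion is $f_\pi(c,S,n)=\pi n/(\pi+2)+\bigO{1}$, so a frequency $\mu$ is reached with $\pi=2\mu/(1-\mu)$, as found in~\cite{DPT10}.
\end{Example}

\subsection{The rational case}
\label{sec:rat}

The counterpart of~\eqref{eq:main} for rational languages is Proposition~5 of~\cite{DPT10}. It is proved there by differentiating the roots of the denominator with respect to $\uu$. Comparing orders of poles is enough, and avoids the question of whether multiple roots are differentiable. We spell out the assumptions on the denominator, and read the quotient of derivatives as a limit when the root is multiple.

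\begin{Proposition}
Let a class $C$ have weighted generating function $S=P/Q$, with $P$ and $Q$ polynomials in $(t,\uu)$. Suppose that $Q(t,\one)$ has a unique zero $\rho>0$ of smallest modulus, of any multiplicity, and that $P(\rho,\one)\ne0$. Then
\[
 f_\pi(\At_i,C,n)=\mu_in+\bigO{1},\qquad\text{where }\mu_i=\lim_{t\to\rho}\frac{\partial_{u_i}Q(t,\one)}{t\,\partial_tQ(t,\one)} .
\]
\end{Proposition}

\begin{proof}
Write $u$ for $u_i$, denote derivatives by subscripts, and evaluate everything at $\uu=\one$. Let $\alpha$ be the multiplicity of $\rho$. Partial fractions give $c_n=[t^n]S\sim\kappa n^{\alpha-1}\rho^{-n}$ with $\kappa>0$. On $(0,\rho)$ we have $0\le S_u\le tS_t$, so $S_u=P_u/Q-SQ_u/Q$ has a pole of order at most $\alpha+1$ at $\rho$. Hence $Q_u/Q$ has at most a simple pole there. Since $tQ_t/Q$ has exactly a simple pole, the limit $\mu_i$ exists, and $(Q_u-\mu_itQ_t)/Q$ is regular at $\rho$. Consequently
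\[
 S_u-\mu_itS_t=\frac{P_u-\mu_itP_t}{Q}-S\,\frac{Q_u-\mu_itQ_t}{Q}
\]
has a pole of order at most $\alpha$ at $\rho$, and no other pole in $|t|\le\rho$. Its $n$-th coefficient, which equals $c_n\bigl(f_\pi(\At_i,C,n)-\mu_in\bigr)$, is therefore $\bigO{c_n}$.
\end{proof}

\section{Conclusion}

We have proved the relation between weights and expected frequencies, with its bounded error term, for every strongly connected nonlinear context-free specification and along all admissible sizes. The only information used on the total weight of the structures of size $n$ is its exponential growth rate. The precision comes from the two relations~\eqref{eq:two}. The proof also expresses the frequencies directly through a left eigenvector, as $\mu_i=\sum_ra_{ri}\nu_{j(r)}p_r$.

The analytic method remains the more informative one. It covers non-polynomial systems and yields the $n^{-3/2}$ law and Gaussian limits. None of these is part of the theorem considered here, and we have not reproved them.

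\begin{thebibliography}{99}

\bibitem{BD15} C.~Banderier, M.~Drmota, Formulae and asymptotics for coefficients of algebraic functions, Combin. Probab. Comput. 24 (2015) 1--53.

\bibitem{BBY10} J.~P. Bell, S.~N. Burris, K.~A. Yeats, Characteristic points of recursive systems, Electron. J. Combin. 17 (2010) R121; arXiv:0905.2585.

\bibitem{BR99} E.~A. Bender, L.~B. Richmond, Multivariate asymptotics for products of large powers with applications to Lagrange inversion, Electron. J. Combin. 6 (1999) R8.

\bibitem{BD26} O.~Bodini, F.~Durand, Entropic sampling of exact-size context-free trees in linear time, arXiv:2612.02661 (2026).

\bibitem{CL16} L.~Chaumont, R.~Liu, Coding multitype forests: application to the law of the total population of branching forests, Trans. Amer. Math. Soc. 368 (2016) 2723--2747; arXiv:1302.0195.

\bibitem{Chen75} L.~H.~Y. Chen, Poisson approximation for dependent trials, Ann. Probab. 3 (1975) 534--545.

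\bibitem{DMS05} A.~Dembo, P.~M\"orters, S.~Sheffield, Large deviations of Markov chains indexed by random trees, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005) 971--996; arXiv:math/0306045.

\bibitem{DPT10} A.~Denise, Y.~Ponty, M.~Termier, Controlled non uniform random generation of decomposable structures, arXiv:1006.0423 (2010).

\bibitem{DRT00} A.~Denise, O.~Roques, M.~Termier, Random generation of words of context-free languages according to the frequencies of letters, in: Mathematics and Computer Science, Birkh\"auser, 2000, pp.~113--125.

\bibitem{Drmota97} M.~Drmota, Systems of functional equations, Random Structures Algorithms 10 (1997) 103--124.

\bibitem{Drmota09} M.~Drmota, Random Trees, Springer, 2009.

\bibitem{DFLS04} P.~Duchon, P.~Flajolet, G.~Louchard, G.~Schaeffer, Boltzmann samplers for the random generation of combinatorial structures, Combin. Probab. Comput. 13 (2004) 577--625.

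\bibitem{FS09} P.~Flajolet, R.~Sedgewick, Analytic Combinatorics, Cambridge University Press, 2009.

\bibitem{Gessel87} I.~M. Gessel, A combinatorial proof of the multivariable Lagrange inversion formula, J. Combin. Theory Ser. A 45 (1987) 178--195.

\bibitem{Good60} I.~J. Good, Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes, Proc. Cambridge Philos. Soc. 56 (1960) 367--380.

\bibitem{GK97} I.~P. Goulden, D.~M. Kulkarni, Multivariable Lagrange inversion, Gessel--Viennot cancellation, and the matrix tree theorem, J. Combin. Theory Ser. A 80 (1997) 295--308.

\bibitem{Haberman74} S.~J. Haberman, The Analysis of Frequency Data, University of Chicago Press, 1974.

\bibitem{Lalley93} S.~P. Lalley, Finite range random walk on free groups and homogeneous trees, Ann. Probab. 21 (1993) 2087--2130.

\bibitem{Woods97} A.~R. Woods, Coloring rules for finite trees, and probabilities of monadic second order sentences, Random Structures Algorithms 10 (1997) 453--485.

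\bibitem{Zeilberger85} D.~Zeilberger, A combinatorial approach to matrix algebra, Discrete Math. 56 (1985) 61--72.

\end{thebibliography}

\end{document}
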